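# Syzygies over 2-Calabi–Yau tilted algebras: a proof from one formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcia Elsener and Schiffler characterized the syzygies over a 2-Calabi–Yau tilted algebra $B$ in terms of the Auslander–Reiten translation $\tau$ and the syzygy operator $\Omega$. We give a shorter and more elementary route to their theorem. For every module $M$ without projective summands, $\Omega^2\tau M$ is the largest quotient of $M$ that embeds in a projective module. The theorem follows by applying this formula to $M$ and to its transpose.

## 1. Introduction

### Setting

Let $k$ be a field and $D=\operatorname{Hom}_k(-,k)$. Let $\mathcal C$ be a Hom-finite $k$-linear triangulated category with split idempotents. Assume that $\mathcal C$ is *2-Calabi–Yau*, that is,
$$D\,\mathcal C(X,Y[1])\cong \mathcal C(Y,X[1])$$
naturally in $X$ and $Y$. Let $T$ be a *cluster-tilting* object:
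$$\operatorname{add}T=\{X\in\mathcal C:\mathcal C(T,X[1])=0\}.$$
The algebra $B=\operatorname{End}_{\mathcal C}(T)$ is called *2-Calabi–Yau tilted*. The hypotheses also hold for $T$ in $\mathcal C^{\mathrm{op}}$, so $B^{\mathrm{op}}$ is 2-Calabi–Yau tilted as well.

Modules are finite-dimensional right modules. We write $\Omega M$ for the kernel of a projective cover and $\Omega^{-1}M$ for the cokernel of an injective envelope. The transpose $\operatorname{Tr}M$ is formed from a minimal projective presentation, and $\tau=D\operatorname{Tr}$. A module $M$ is *Cohen–Macaulay* (CM) if $\operatorname{Ext}^i_B(M,B)=0$ for all $i>0$.

**Theorem 1** (Garcia Elsener–Schiffler [GS, Theorem 1 and Theorem 3.5]). *For an indecomposable $B$-module $M$, the following are equivalent:*

- (a1) *$M$ is a non-projective syzygy;*
- (a2) *$M$ is non-projective and CM, that is, $M$ is an indecomposable object of the stable Cohen–Macaulay category;*
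- (a3) *$\Omega^2\tau M\cong M$;*
- (a4) *$M$ is non-projective and $\Omega^{-2}M\cong\tau M$.*

*For an indecomposable $B$-module $N$, the following are equivalent:*

- (b1) *$N$ is a non-injective cosyzygy;*
- (b2) *$N$ is non-injective and $\operatorname{Ext}^i_B(DB,N)=0$ for all $i>0$;*
- (b3) *$\Omega^{-2}\tau^{-1}N\cong N$;*
- (b4) *$N$ is non-injective and $\Omega^2N\cong\tau^{-1}N$.*

### Known proofs

I know of two approaches to Theorem 1.

The original proof [GS] starts from the basic properties of the functor $\mathcal C(T,-)$, due to Buan–Marsh–Reiten [BMR] and Keller–Reiten [KR]. It then invokes three further results:

1. the Keller–Reiten theorem that $B$ is Gorenstein of dimension at most one;
2. the Auslander–Reiten formula, in its refined form for modules of injective dimension at most one;
3. the equivalence induced by $\tau$ between the stable categories of projectively and injectively Cohen–Macaulay modules [BR, Chapter X].

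To reach (a4), it first has to establish the dual equivalences between (b1), (b2) and (b3).

Kvamme and Pressland [KP] later explained the characterization by comparing $\tau$ with the Auslander–Reiten translation of the category of CM modules. This uses Auslander–Reiten duality in both categories. It also uses the deeper theorem of [KR] that the stable Cohen–Macaulay category is 3-Calabi–Yau.

### What is new

For a module $M$, put
$$tM=\bigcap_{f\colon M\to B}\ker f .$$
Thus $tM=0$ if and only if $M$ embeds in a projective module. We compute $\Omega^2\tau M$ and $\Omega^{-2}M$ whether or not $M$ is a syzygy.

**Theorem 2.** *If $M$ has no nonzero projective summand, there are exact sequences*
$$0\to tM\to M\to\Omega^2\tau M\to0,\tag{I}$$
$$0\to\Omega^{-2}M\to\tau M\to D\operatorname{Ext}^1_B(M,B)\to0.\tag{II}$$

Sequence (I) comes directly from the rigidity condition $\mathcal C(T,T[1])=0$. Sequence (II) is the dual of (I) for $\operatorname{Tr}M$. I have not found these sequences stated in the literature.

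The resulting proof of Theorem 1 assumes none of the results 1–3, nor the 3-Calabi–Yau theorem. The Gorenstein property comes out of the same observation as (I). Beyond elementary facts about projective covers, Ext and triangles, the only result quoted without proof is the following textbook property [ARS, Section IV.1].

> **(T)** If $M$ has no nonzero projective summand, then neither has $\operatorname{Tr}M$, and $\operatorname{Tr}\operatorname{Tr}M\cong M$.

Section 2 proves the standard background, so that no step rests on a cited lemma. The argument itself is in Sections 3 and 4.

## 2. Standard background

Put $F=\mathcal C(T,-)\colon\mathcal C\to\operatorname{mod}B$. This functor sends triangles to long exact sequences and vanishes on $\operatorname{add}T[1]$. By Yoneda's lemma,
$$\mathcal C(V,Y)\cong\operatorname{Hom}_B(FV,FY)\qquad(V\in\operatorname{add}T,\ Y\in\mathcal C).$$
As idempotents split, $F$ identifies $\operatorname{add}T$ with the projective $B$-modules.

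**Lemma 3** ([BMR], [KR]).

1. *Every $Z\in\mathcal C$ lies in a triangle $U\xrightarrow{d}V\xrightarrow{p}Z\to U[1]$ with $U,V\in\operatorname{add}T$ and $Fp$ a projective cover.*
2. *The functor $F$ is full.*
3. *For every module $M$ there is $X\in\mathcal C$ with $FX\cong M$ and $F(X[1])\cong\tau M$.*

*Proof.* (1) Lift a projective cover of $FZ$ to $p\colon V\to Z$ and complete $p$ to a triangle. Since $Fp$ is onto and $F(V[1])=0$, we get $F(U[1])=0$. So $U\in\operatorname{add}T$.

(2) Let $\varphi\colon FZ\to FY$, and take the triangle in (1). By Yoneda's lemma, $\varphi\circ Fp=Fg$ for some $g\colon V\to Y$, and $gd=0$ because $F(gd)=0$. Hence $g=fp$ for some $f\colon Z\to Y$. Since $Fp$ is onto, $\varphi=Ff$.

(3) Lift a minimal projective presentation of $M$ to a morphism $U\to V$ in $\operatorname{add}T$, and let $X$ be its cone. Then $FX\cong M$, since $F(U[1])=0$. Applying $\mathcal C(-,T)$ gives an exact sequence of left $B$-modules
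$$\mathcal C(V,T)\to\mathcal C(U,T)\to\mathcal C(X[-1],T)\to\mathcal C(V[-1],T)=0 .$$
So $\operatorname{Tr}M\cong\mathcal C(X,T[1])$, and $\tau M\cong D\,\mathcal C(X,T[1])\cong F(X[1])$. The last isomorphism is $B$-linear by naturality. ∎

**Lemma 4** (Auslander–Bridger [AB]). *For a module $M$ over any finite-dimensional algebra $B$, we have $t(\operatorname{Tr}M)\cong\operatorname{Ext}^1_B(M,B)$.*

*Proof.* Let $\partial\colon P_1\to P_0$ be a minimal projective presentation of $M$. Write $(-)^*=\operatorname{Hom}_B(-,B)$, so that $\operatorname{Tr}M=P_1^*/\operatorname{im}\partial^*$. Every homomorphism $P_1^*\to B$ is evaluation at some $x\in P_1$. It kills $\operatorname{im}\partial^*$ exactly when $\partial x=0$. Hence
$$t(\operatorname{Tr}M)=\{f\in P_1^*: f(\ker\partial)=0\}/\operatorname{im}\partial^*=\operatorname{Ext}^1_B(M,B).\qquad∎$$

## 3. The formula

**Proposition 5.**

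1. *If $M$ has no nonzero projective summand, then $\Omega^2\tau M\cong M/tM$.*
2. *If $tM=0$, then $M$ is CM.*

*Proof.* Let $X\in\mathcal C$. Apply Lemma 3(1) to $X[1]$ and rotate, obtaining a triangle $X\xrightarrow{u}U\to V\to X[1]$ with $U,V\in\operatorname{add}T$. It gives an exact sequence
$$FX\xrightarrow{Fu}FU\to FV\to F(X[1])\to0\tag{$*$}$$
in which $FV\to F(X[1])$ is a projective cover. Put $K=\operatorname{im}Fu$. Both parts follow from one observation:

> *Every homomorphism $FX\to B$ factors through $Fu$.*

Indeed, by fullness such a homomorphism is $Ff$ for some $f\colon X\to T$. The morphism $f$ factors through $u$ because $\mathcal C(V[-1],T)=0$.

(1) Choose $X$ for $M$ as in Lemma 3(3). The observation gives $\ker Fu\subseteq tM$. The reverse inclusion holds because $FU$ is projective. So $K\cong M/tM$.

Since $M$ has no nonzero projective summand, it does not map onto any indecomposable summand of $FU$. Hence $K\subseteq\operatorname{rad}FU$. So $(*)$ gives a minimal projective presentation of $\tau M$, and $K\cong\Omega^2\tau M$.

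(2) By the observation, every homomorphism $K\to B$ extends to $FU$. By $(*)$, this says that $\operatorname{Ext}^2_B(F(X[1]),B)=0$. Since $X$ is arbitrary and $F$ is essentially surjective, $\operatorname{Ext}^2_B(-,B)=0$. Thus $B$ has injective dimension at most one. If $M$ embeds in a projective module $P$, then
$$\operatorname{Ext}^i_B(M,B)\cong\operatorname{Ext}^{i+1}_B(P/M,B)=0\qquad(i>0).\qquad∎$$

**Proof of Theorem 2.** Sequence (I) is Proposition 5(1). By (T), we may apply (I) to the $B^{\mathrm{op}}$-module $\operatorname{Tr}M$, and $\tau\operatorname{Tr}M\cong DM$. With Lemma 4, the result reads
$$0\to\operatorname{Ext}^1_B(M,B)\to\operatorname{Tr}M\to\Omega^2DM\to0 .$$
Applying $D$ gives (II). ∎

## 4. Proof of Theorem 1

If $M$ is indecomposable projective, then $\tau M=0$ and all of (a1)–(a4) fail. So assume that $M$ is indecomposable and not projective.

Apply Proposition 5(2) and Lemma 4, first to $M$ over $B$ and then to $\operatorname{Tr}M$ over $B^{\mathrm{op}}$. Since $\operatorname{Tr}\operatorname{Tr}M\cong M$, we obtain
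$$tM=0\ \Rightarrow\ M\text{ is CM}\ \Rightarrow\ t(\operatorname{Tr}M)=0\ \Rightarrow\ \operatorname{Tr}M\text{ is CM}\ \Rightarrow\ tM=0 .$$
Hence
$$\text{(a2)}\iff tM=0\iff\operatorname{Ext}^1_B(M,B)=0 .$$
Comparing dimensions in (I) and (II) gives
$$\text{(a3)}\iff tM=0,\qquad\qquad\text{(a4)}\iff\operatorname{Ext}^1_B(M,B)=0 .$$
Finally, (a3) implies (a1), and (a1) implies $tM=0$. So (a1)–(a4) are equivalent.

The duality $D$ exchanges projectives with injectives, $\Omega$ with $\Omega^{-1}$, and $\tau$ with $\tau^{-1}$. Also $\operatorname{Ext}^i_B(DB,N)\cong\operatorname{Ext}^i_{B^{\mathrm{op}}}(DN,B)$. So (b1)–(b4) for $N$ are exactly (a1)–(a4) for the $B^{\mathrm{op}}$-module $DN$. ∎

**Remark.** The proof works over any field, whereas [GS] takes $k$ algebraically closed. It applies unchanged to every nonzero $M$ without projective summands, with (a2) read as "$M$ is CM". By Theorem 2, the isomorphisms in (a3) and (a4) then hold as soon as their two sides have the same dimension.
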